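\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CA}{{\cal A}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CX}{{\cal X}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\pr}[1][Proof]{\par\vspace{3mm}\noindent[{\bf #1}]\quad}
\newcommand{\prend}{\hfill$\square$\par\vspace{3mm}}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{The domain of modular invariance of multivariable trace functions for regular vertex operator algebras}
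\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krauel and Miyamoto proved that the multivariable trace functions of a regular VOA are $\SL_2(\Z)$-invariant, assuming that they converge on $\CH^g$. We show that this assumption can fail, and we find what replaces it. The largest cone of convergence of any such function contains the diagonal, is invariant under the continuous group $\SL_2(\R)$, and carries the transformation law. For characters we determine the domain of absolute convergence exactly. In two variables it consists of the pairs at hyperbolic distance less than some $R$, and the convex hull of the limit points of the rescaled conformal weights is an ellipse with foci $0$ and $1$. The domain is all of $\CH^g$ if and only if the weights are asymptotically real. As an application we obtain convergence on the Siegel upper half-space. Unitarity is not assumed.
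\end{abstract}

\section{Introduction}

Zhu's theorem \cite{Z} explains why modular forms occur in the theory of vertex operator algebras (VOAs): the trace functions of a regular VOA converge on the upper half-plane $\CH$ and are transformed into one another by $\SL_2(\Z)$. When the Virasoro element splits into commuting pieces, each piece can be given its own variable. Such functions were studied for affine algebras by Halpern and Sochen \cite{HS}. Krauel and Miyamoto \cite{KM} extended Zhu's theorem to them, under the hypothesis that they converge on all of $\CH^g$. The aim of this paper is to remove that hypothesis. It cannot simply be deleted, because it fails for a lattice VOA of rank two. The problem is therefore to find the correct domain. This domain turns out to be invariant under $\SL_2(\R)$, although the functions are modular only for $\SL_2(\Z)$.

We first fix notation. Let $V$ be a regular (rational and $C_2$-cofinite) VOA of CFT-type with central charge $c_V$. Let $W^1=V,\dots,W^r$ be its simple modules, and write $W^\ell=\bigoplus_{n\ge0}W^\ell_n$, where $W^\ell_0\neq0$ and $L(0)=h_\ell+n$ on $W^\ell_n$. The numbers $c_V$ and $h_\ell$ are rational \cite{DLM}. We put
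\[
\kappa=\frac{c_V}{24}-\min_\ell h_\ell ,
\]
so that $24\kappa$ is the effective central charge. The grade-preserving mode of $v\in V$ is denoted by $o(v)$. The operators
\[
Y[v,z]=Y(e^{2\pi izL(0)}v,e^{2\pi iz}-1)=\sum_n v[n]z^{-n-1}
\]
define a second VOA structure on $V$, isomorphic to the first, whose weights are written $\wt[v]$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, Zhu's theorem \cite{Z,DLM} gives a matrix $(A^\gamma_{\ell k})$ such that the functions $Z_\ell(v;z)=\Tr_{W^\ell}o(v)e^{2\pi iz(L(0)-c_V/24)}$ satisfy
\begin{equation}\label{zhu}
Z_\ell(v;\gamma z)=(cz+d)^{\wt[v]}\sum_{k=1}^rA^\gamma_{\ell k}Z_k(v;z)\qquad(z\in\CH).
\end{equation}

Let $\omega=e^1+\dots+e^g$, $g\ge2$, be a decomposition into nonzero mutually orthogonal conformal vectors. By this we mean, as is used in \cite{KM}, that their modes $L_j(n)$ form commuting Virasoro algebras. Let $c_j$ be the central charges, and let $L_j[n]$ be the Virasoro modes of $(2\pi i)^2(e^j-\frac{c_j}{24}\1)$ in the second structure. Neither $L_j(0)$ nor $L_j[0]$ need be semisimple or have real eigenvalues. For $\tau\in\C^g$ set $E(\tau)=\exp\big(2\pi i\sum_j\tau_j(L_j(0)-c_j/24)\big)$ and
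\begin{equation}\label{F}
F_\ell(v;\tau)=\sum_{n\ge0}f_{\ell,n}(v;\tau),\qquad f_{\ell,n}(v;\tau)=\Tr_{W^\ell_n}\,o(v)E(\tau).
\end{equation}
The group $\SL_2(\R)$ acts diagonally on $\CH^g$, and $\dist$ denotes the hyperbolic distance on $\CH$. The automorphy factor is the operator
\[
J_\gamma(\tau)=\prod_{j=1}^g(c\tau_j+d)^{L_j[0]} ,
\]
formed with a single branch of $\log(cz+d)$ on $\CH$. The choice of branch is immaterial, since $\sum_jL_j[0]=L[0]$.

For $v\in V$, let $N(v)$ be the finite-dimensional space generated from $v$ by the $L_j[0]$. Let $\Omega(v)$ be the largest open cone in $\CH^g$ on which $\sum_n|f_{\ell,n}(v';\tau)|$ converges locally uniformly for all $\ell$ and all $v'\in N(v)$. Here a cone is a set stable under multiplication by positive numbers. The following theorem is proved in Section \ref{Sim}.

\begin{thm}\label{T1}
There is $r_0>0$ such that the following hold for every $v\in V$.

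{\rm(i)} The set $\Omega(v)$ is connected, is invariant under $\SL_2(\R)$, and contains every $\tau$ with $\max_j\dist(\tau_1,\tau_j)<r_0$. If $g=2$, then $\Omega(v)=\{\dist(\tau_1,\tau_2)<R(v)\}$ for some $R(v)\in[r_0,\infty]$.

{\rm(ii)} For $\gamma\in\SL_2(\Z)$ and $\tau\in\Omega(v)$,
\begin{equation}\label{law}
F_\ell(v;\gamma\tau)=\sum_{k=1}^rA^\gamma_{\ell k}F_k\big(J_\gamma(\tau)v;\tau\big).
\end{equation}
\end{thm}

The transformation formula of \cite[Theorem 1]{KM} is the case in which $v$ is an eigenvector of the $L_j[0]$ and $\Omega(v)=\CH^g$ is assumed.

For characters we can say exactly where the series converge absolutely. Let $\Lambda_n\subset\C^g$ be the set of joint eigenvalues of the operators $L_j(0)-c_j/24$ on $\bigoplus_\ell W^\ell_n$. Then $F_\ell(\1;\tau)$ is the sum of $e^{2\pi i\tau\cdot\lambda}$ over the joint eigenvalues $\lambda$ on $W^\ell$, counted with multiplicity, where $\tau\cdot\lambda=\sum_j\tau_j\lambda_j$. Let $\CD$ be the interior of the set of $\tau\in\C^g$ at which these $r$ exponential series converge absolutely. Let $K$ be the convex hull of the limit points of $\Lambda_n/n$ as $n\to\infty$, and put
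\[
m(\tau)=\inf_{\xi\in K}\Im(\tau\cdot\xi).
\]
Finally, let $U^j=\bigcap_{i\ne j}\ker L_i(-1)$, the largest subVOA with Virasoro element $e^j$, and let $U$ be the subVOA generated by $U^1,\dots,U^g$. We write $S\tau=(-1/\tau_1,\dots,-1/\tau_g)$.

\begin{thm}\label{T2}
The set $K$ is compact and $\CD=\{\tau\mid m(\tau)>0\}$. Moreover:

{\rm(i)} $\CD$ is a convex $\SL_2(\R)$-invariant subdomain of $\CH^g$ containing the diagonal. For $v\in U$ we have $\CD\subseteq\Omega(v)$, so that \eqref{law} holds on $\CD$.

{\rm(ii)} For all $n$, all $\lambda\in\Lambda_n$ and all $\tau\in\CD$,
\begin{equation}\label{sharp}
\Im(\tau\cdot\lambda)\ge-\frac{\kappa}{m(S\tau)} .
\end{equation}

{\rm(iii)} If $g=2$, there is $R\in(0,\infty]$ such that
\[
\CD=\{\dist(\tau_1,\tau_2)<R\},\qquad K=\{(\xi,1-\xi)\mid |\xi|+|1-\xi|\le\coth(R/2)\}.
\]
In particular, $\coth(R/2)=\limsup_n\max_{\lambda\in\Lambda_n}(|\lambda_1|+|\lambda_2|)/n$.
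\end{thm}

Equality holds in \eqref{sharp} when $\tau=(i,\dots,i)$ and $\lambda$ comes from a vector of lowest conformal weight. Every $R\in(0,\infty]$ occurs in (iii), by Proposition \ref{lattice} below. The next result says when the domain assumed in \cite{KM} is the right one. It is proved, together with Theorem \ref{T2}, in Section \ref{Abs}.

\begin{thm}\label{T3}
The following are equivalent, where {\rm(b)--(d)} are required for all $j$, uniformly in $\lambda\in\Lambda_n$.

{\rm(a)} $\CD=\CH^g$.

{\rm(b)} $\Im\lambda_j=o(n)$.

{\rm(c)} $\Re\lambda_j\ge-o(n)$.

{\rm(d)} $(\Im\lambda_j)^2\le4\kappa(\Re\lambda_j+\kappa)$.

\noindent In particular, if the $L_j(0)$ have real eigenvalues on all simple modules, then these eigenvalues are at least $c_j/24-\kappa$, and \eqref{law} holds on all of $\CH^g$ for every $v\in U$.
\end{thm}

Krauel and Miyamoto also treat a Jordan algebra of type $B_g$, again assuming convergence \cite[Theorem 3]{KM}. Let ${\mathfrak S}_g(\C)$ be the space of symmetric matrices, and let $\CH_g$ be the Siegel upper half-space, on which $\gamma$ acts by $\gamma A=(aA+b)(cA+d)^{-1}$. Suppose, as in their setting, that a linear map $\mu:{\mathfrak S}_g(\C)\to V_2$ with $\mu(I)=\omega$ sends each family of $g$ orthogonal real projections of rank one to mutually orthogonal conformal vectors of central charge $c_V/g$. Put $\Theta(A)=o(\mu(A))-c_V\,{\rm tr}(A)/24g$. In Section \ref{Jor} we prove the following.

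\begin{thm}\label{T4}
Assume that $o(\mu(P))$ has real eigenvalues on all simple modules for every real orthogonal projection $P$ of rank one. Then $\Tr_{W^\ell}e^{2\pi i\Theta(A)}$ converges absolutely and locally uniformly on $\CH_g$, and
\[
\Tr_{W^\ell}e^{2\pi i\Theta(\gamma A)}=\sum_{k=1}^rA^\gamma_{\ell k}\Tr_{W^k}e^{2\pi i\Theta(A)}\qquad(\gamma\in\SL_2(\Z)).
\]
\end{thm}

The modular behaviour of the Taylor coefficients of such functions along the diagonal has been studied by Dijkgraaf \cite{Dij} and, more recently, by Addabbo and Keller \cite{AK}, who obtain quasi-modular forms. Ashok, Sengupta, Sudhakar and Watts \cite{ASSW} prove a general inversion formula in the sense of asymptotic expansions. Our concern is the global domain, about which these results give no information.

We start from a bound on the eigenvalues of zero modes, proved in Section \ref{Pre}. Bounds of this kind are familiar for unitary VOAs \cite{CTW,WY}, but here no inner product is available. Our use of $C_2$-cofiniteness is in the spirit of Gaberdiel and Neitzke \cite{GN}, and our choice of contours is modelled on the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Near the diagonal we obtain \eqref{law} by the method of \cite{KM}. The passage from $\SL_2(\Z)$ to $\SL_2(\R)$ uses the density of the cusps, and the description of $\CD$ uses a Cardy-type estimate. Section \ref{App} treats lattice VOAs and states what remains open.

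\section{Preliminaries and growth of zero modes}\label{Pre}

In this section homogeneity and the subspace $C_2$ refer to the structure $Y[\cdot,z]$, and we abbreviate $\wt[v]$ to $|v|$. Fix a finite set $\CA$ of homogeneous vectors of positive weight which, together with $\1$, span $V/C_2$. Fix $N\ge2$ such that all homogeneous vectors of weight at least $N$ lie in $C_2$.

Let $M=W^\ell$. Let $\T=\C/\Z$, with flat distance $|x-y|$ and open discs $D(x,\delta)$. For $x\in\T$ put $z=e^{2\pi ix}$ and
\[
\CY(v,x)=Y_M(z^{L(0)}v,z)=\sum_{m\in\Z}v(m)z^{-m}.
\]
Thus $v(m)$ maps $M_n$ to $M_{n-m}$, and $v(0)=o(v)$. We use two standard facts \cite{Z,LL}. First, a matrix coefficient of $\CY(v_k,x_k)\cdots\CY(v_1,x_1)$ is the expansion of a rational function of the $z_j$, symmetric in the pairs $(v_j,x_j)$, with poles only at $z_j=0,\infty$ and $z_i=z_j$. Second, its Laurent expansion at $x_2=x_1$ is obtained by replacing the last two factors by $\CY(Y[v_2,x_2-x_1]v_1,x_1)$.

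The matrix coefficients from $M_0$ to $M_0$ form a function $\Phi(v_1,x_1;\dots;v_k,x_k)$ with values in ${\rm End}(M_0)$, on which we fix an operator norm. Put $P_0(x)=2\pi i/(e^{2\pi ix}-1)$ and $P_m=(-1)^mP_0^{(m)}/m!$. Then
\begin{equation}\label{ward}
\begin{aligned}
\Phi(a,x;v_1,x_1;\dots)={}&o(a)\Phi(v_1,x_1;\dots)\\
&+\sum_j\sum_{m\ge0}P_m(x-x_j)\,\Phi(\dots;a[m]v_j,x_j;\dots).
\end{aligned}
\end{equation}
Indeed, as functions of $z$ both sides have the same principal parts at the $z_j$, are regular at $0$, and take the same value at $\infty$. For fixed $m$ we have
\begin{equation}\label{kernel}
|P_m(x)|\le C(1+|x|^{-m-1}),\qquad |P_m''(x)|\le C|x|^{-m-3},
\end{equation}
and $P_m(x)$ decays exponentially as $\Im x\to-\infty$.

A \emph{configuration} $\CX$ is a finite family of triples $(v_j,x_j,\delta_j)$ with $v_j$ homogeneous, $0<\delta_j\le1/4$, and the discs $D(x_j,\delta_j)$ pairwise disjoint. Its \emph{weight} is $\sum|v_j|$, and its \emph{value} is
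\[
[\CX]=\Phi(v_1,x_1;\dots;v_k,x_k)\prod_j\delta_j^{|v_j|}.
\]
We call $\CX$ \emph{basic} if all its labels $v_j$ lie in $\CA$.

\begin{lmm}\label{split}
For each homogeneous $v$ there is a constant $C_v$ with the following property. If $(v,x,\delta)$ belongs to $\CX$, then $\|[\CX]\|\le C_v\sup\|[\CX']\|$. Here $\CX'$ is obtained by replacing this triple with a possibly empty family of discs inside $D(x,\delta)$, labelled by elements of $\CA$ of total weight at most $|v|$. If $v\in C_2$, total weight at most $|v|-1$ suffices.
\end{lmm}

\pr We use induction on $|v|$. The claim is clear for $v=\1$ and $v\in\CA$, so by linearity we may assume $v=b[-2]b'$ with $|b|+|b'|=|v|-1$. Then
\[
\Phi(v,x;\dots)=\frac1{2\pi i}\oint_{|\zeta|=\delta/2}\Phi(b,x+\zeta;b',x;\dots)\frac{d\zeta}{\zeta^2}.
\]
Give the two points discs of radius $\delta/4$. The powers of $\delta$ cancel, and the induction hypothesis applies to $b$ and $b'$. \prend

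\begin{prn}\label{discs}
There are constants $C_v$, for homogeneous $v$, such that every configuration satisfies $\|[\CX]\|\le\prod_jC_{v_j}$.
\end{prn}

\pr Let $B_W$ be the supremum of $\|[\CX]\|$ over basic configurations of weight at most $W$, so that $B_0=1$. By Lemma \ref{split} it suffices to prove $B_W\le CB_{W-1}$ with $C$ independent of $W$. Below, constants depend only on $V$, $M$, $\CA$, $N$ and their subscripts.

\emph{Step 1.} Let $a\in\CA$, and let $(a_j,x_j,\delta_j)_j$ be a basic configuration of weight at most $W-|a|$. Let $0<d\le1/4$ satisfy $d\le\delta_j$ for all $j$. Put
\[
\phi(x)=d^{|a|}\,\Phi(a,x;a_1,x_1;\dots)\prod_j\delta_j^{|a_j|},
\]
and call $x$ \emph{free} if $|x-x_j|\ge\delta_j/2$ for all $j$. There are only finitely many nonzero vectors $a[m]a'$ with $a,a'\in\CA$ and $m\ge0$, and $a[m]a_j$ has weight $|a|+|a_j|-m-1$. Since $d^{|a|}\delta_j^{m+1-|a|}\le d\,\delta_j^m$, equation \eqref{ward} and Lemma \ref{split} give
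\begin{equation}\label{phi}
\begin{gathered}
\phi(x)=\beta+\sum_{j,m}P_m(x-x_j)\beta_{jm},\\
\|\beta\|\le CB_{W-1},\qquad\|\beta_{jm}\|\le Cd\,\delta_j^mB_{W-1},
\end{gathered}
\end{equation}
where $m$ is bounded. At a free point each term has norm at most $CB_{W-1}$. The value of any nonempty basic configuration has the form $\phi(x)$, with $x$ the centre of a smallest disc. Hence $B_W\le C(W+1)B_{W-1}$, and every $B_W$ is finite.

\emph{Step 2.} Suppose that $x$ is free, that $d\le\rho\le1/4$, and that every disc meeting $D(x,\rho/4)$ has radius at least $\rho$. Comparing areas shows that at most five discs meet $D(x,\rho/4)$. Shrinking these by the factor $4$ makes room for the triple $(a,x,\rho/4)$. Therefore
\begin{equation}\label{insert}
\|\phi(x)\|\le C(d/\rho)B_W.
\end{equation}
With $\rho=d$, this applies to every free point.

\emph{Step 3.} We claim that if $1\le R\le Q$ and $x,x'$ are free with $|x-x'|\le Rd$, then
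\begin{equation}\label{move}
\|\phi(x)-\phi(x')\|\le CRQ^{-1}B_W+C_QB_{W-1}.
\end{equation}
Lift everything to $\C$. The circle of radius $Qd$ about $x$ contains a free point $x''$. Otherwise it would be covered by the disjoint open discs $D(x_j,\delta_j/2)$ and their translates, so it would lie in one of them, and then so would $x$.

The centres $x_j$ are $2d$-separated, so at most $C_Q$ of them satisfy $|x-x_j|<2Qd$ in $\T$. Their terms in \eqref{phi} contribute at most $C_QB_{W-1}$ at any free point. The sum $\psi$ of the other terms is holomorphic on the closed disc of radius $Qd$ about $x$. By \eqref{kernel} and $\delta_j\le2|x-x_j|$, on that disc
\[
\|\psi''\|\le CB_{W-1}\,d\sum_j|x-x_j|^{-3}\le Cd^{-2}B_{W-1}.
\]
Hence every free $y$ in that disc satisfies
\[
\|\phi(y)-\phi(x)-\psi'(x)(y-x)\|\le C_QB_{W-1}.
\]
Taking $y=x''$ and using \eqref{insert} gives $Qd\,\|\psi'(x)\|\le CB_W+C_QB_{W-1}$. Taking $y=x'$ now gives \eqref{move}.

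\emph{Step 4.} Let $\CX$ be a nonempty basic configuration of weight at most $W$, and let $D(x_1,d)$ be one of its smallest discs. No other disc contains $x_1$, so $\delta_j\le|x_j-x_1|$ for $j\ne1$. Put $N'=N\cdot\#\CA$ and $R=10^{N'}R_1$, where $R_1\ge1$ and $Q\ge4NR$ will be chosen later. There are three cases.

(a) \emph{$Rd>1/4$.} Apply \eqref{phi} to a centre $x$ of least imaginary part. Every horizontal strip of height one contains at most $C_R$ centres, and $P_m(x-x_j)$ decays exponentially as $\Im x_j$ grows. Since all radii lie between $d$ and $Rd$, we get $\|[\CX]\|\le C_RB_{W-1}$.

(b) \emph{$Rd\le1/4$, and $D(x_1,Rd)$ contains fewer than $N'$ centres.} For some $\rho=10^sR_1d$ with $0\le s<N'$, the annulus $\rho\le|y-x_1|<10\rho$ contains no centre. Remove the first disc, so that $[\CX]=\phi(x_1)$, and choose $x'$ with $|x'-x_1|=3\rho$. The discs with centre inside the annulus lie in $D(x_1,2\rho)$. Any other disc satisfies $|x'-x_j|\ge0.7\,\delta_j$, and it has radius greater than $\rho$ if it meets $D(x',\rho/4)$. Thus \eqref{insert} applies at $x'$, and with \eqref{move} it gives
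\[
\|[\CX]\|\le C(R_1^{-1}+RQ^{-1})B_W+C_QB_{W-1}.
\]

(c) \emph{$Rd\le1/4$, and $D(x_1,Rd)$ contains at least $N'$ centres.} Some $N$ of these, say $y_1,\dots,y_N$, have the same label $a$. Their radii are at most $Rd$. Shrink them to $d'=d/2N$, which divides the value by at most $C_R$. Now move $y_2,\dots,y_N$, one at a time, to arbitrary points $y_1+\zeta_s$ with $|\zeta_s|=(s-1)d/N$. The moved discs are disjoint and lie in $D(y_1,d)$, so each stage is a basic configuration. Each move has length at most $4NRd'$. By \eqref{move}, with $d'$ in place of $d$, the value changes in total by at most $CRQ^{-1}B_W+C_QB_{W-1}$.

Average the final value over the circles on which $\zeta_2,\dots,\zeta_N$ lie, in this order. The result is the value of the configuration in which the $N$ triples are replaced by $(a[-1]^{N-1}a,y_1,d')$. This label lies in $C_2$, so by Lemma \ref{split} the average has norm at most $CB_{W-1}$. Therefore
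\[
\|[\CX]\|\le C_RQ^{-1}B_W+C_{R,Q}B_{W-1}.
\]

Choose first $R_1$ and then $Q$ sufficiently large. In all three cases we obtain $\|[\CX]\|\le\frac12B_W+CB_{W-1}$. Since $B_W$ is finite, $B_W\le2CB_{W-1}$. \prend

\begin{prn}\label{zero}
For each $v\in V$ there are $C_v>0$ and $p(v)\ge1$, with $p(v)=1$ for $v\in V_0+V_1+V_2$, such that every eigenvalue of any product $o(v_k)\cdots o(v_1)$ on any $W^\ell_n$ has modulus at most $\prod_jC_{v_j}(n+1)^{p(v_j)}$.
\end{prn}

\pr Put $\nu=n+1$. We show that for $w\in M_n$ and $w'\in M_n^*$,
\begin{equation}\label{coef}
|\langle w',o(v_k)\cdots o(v_1)w\rangle|\le C(w,w')\prod_jC_{v_j}\nu^{p(v_j)},
\end{equation}
where the $C_v$ do not depend on $n$, $w$, $w'$. Applying this to the powers of a given product proves the proposition. By linearity we may take the $v_j$ homogeneous, and we set $p(v)=\max(|v|-1,1)$.

Fix nonzero $w_0\in M_0$ and $w_0'\in M_0^*$. As $M$ is simple, it is spanned by the vectors $a(m)u$, $a\in V$, $m\in\Z$, for any fixed $u\neq0$ \cite[Section 4.5]{LL}. So the vectors $a(-n)w_0$ span $M_n$. Likewise the functionals $w_0'\circ b(n)$ have no common kernel on $M_n$, and hence span $M_n^*$. We may thus assume $w=a(-n)w_0$ and $w'=w_0'\circ b(n)$ with $a,b$ homogeneous. Consider the rational functions
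\[
\psi_j(x_0,\dots,x_j)=\langle w',o(v_k)\cdots o(v_{j+1})\CY(v_j,x_j)\cdots\CY(v_1,x_1)\CY(a,x_0)w_0\rangle .
\]
Write points of $\T$ as $x=s-ih$, and call $h$ the height, so that $|z|=e^{2\pi h}$. Then $\psi_{j-1}=\int\psi_j\,dx_j$, the integral being taken along the graph of any Lipschitz function of $s\in\R/\Z$ that passes above $x_0,\dots,x_{j-1}$.

We choose successively points $x_j$, radii $\delta_j$, and $1$-Lipschitz functions $H_j$ on $\R/\Z$ whose graphs lie above all discs chosen so far. The left side of \eqref{coef} is at most $|\psi_0(x_0)|$ for some real $x_0$. Take this $x_0$, with $\delta_0=1/4$ and $H_0\equiv1/4$.

For a $1$-Lipschitz function $H$ define
\[
\Psi(H)=\min_{y>\max H}\Big(\nu y+\int_0^1\frac{ds}{y-H(s)}\Big).
\]
The minimum is attained, because the integral tends to infinity as $y\downarrow\max H$. Let $H=H_{j-1}$, let $y$ be the minimizer, and put $\Delta=y-H$. Then $\int\Delta^{-2}ds=\nu$. This gives $\min\Delta\le1$, hence $\Delta\le3/2$. It also gives
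\[
\nu\ge2\int_0^{1/2}(\min\Delta+t)^{-2}dt\ge\frac{2}{3\min\Delta}.
\]
Integrate along the graph of $H+\Delta/4$, and attach the radius $\delta=\Delta(s)/8$ to its point over $s$. The bounds just found give $\int\delta^{-|v_j|}|dx|\le C'_{v_j}\nu^{p(v_j)}$. So the graph contains a point $x_j$, lying over some $s_j$, such that
\begin{equation}\label{greedy}
|\psi_{j-1}|\le C'_{v_j}\nu^{p(v_j)}\,\delta_j^{|v_j|}|\psi_j| .
\end{equation}
Put $t=\Delta(s_j)/2$ and
\[
H_j(s)=\max\big(H(s),\,H(s_j)+t-|s-s_j|\big).
\]
The disc $D(x_j,\delta_j)$ has radius $t/4$, and its centre has height $H(s_j)+t/2$. It therefore lies between the graphs of $H$ and $H_j$. Wherever $H_j>H$ we have $H_j-H\le t$ and $y-H_j=t+|s-s_j|$. Using the same $y$ for $H_j$, we find
\[
\Psi(H_j)\le\Psi(H_{j-1})+\int_{\R}\frac{t\,ds}{(t+|s|)^2}=\Psi(H_{j-1})+2 .
\]
Consequently $\nu\max H_k\le\Psi(H_k)\le\Psi(H_0)+2k$.

Finally, write $b(n)=\int\CY(b,x)z^ndx$ along the circle of height $\max H_k+1/4$, and give $x$ the radius $1/4$. On this circle $|z^n|\le C_ne^{4\pi k}$. All the discs are disjoint, so Proposition \ref{discs} yields
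\[
|\psi_k|\prod_{j=1}^k\delta_j^{|v_j|}\le C(w,w')\,e^{4\pi k}\prod_{j=1}^kC_{v_j}.
\]
Together with \eqref{greedy}, this proves \eqref{coef}. \prend

\section{Simultaneous transformations}\label{Sim}

For $\sigma\in\C$ we write $\tau+\sigma=(\tau_1+\sigma,\dots,\tau_g+\sigma)$. The functions $f_{\ell,n}$ are entire in $\tau$, and
\begin{equation}\label{shift}
f_{\ell,n}(v;\tau+\sigma)=e^{2\pi i\sigma(n+h_\ell-c_V/24)}f_{\ell,n}(v;\tau).
\end{equation}
Hence, wherever \eqref{F} converges absolutely,
\begin{equation}\label{fourier}
f_{\ell,n}(v;\tau)=\int_0^1F_\ell(v;\tau+x)\,e^{-2\pi ix(n+h_\ell-c_V/24)}dx .
\end{equation}
Put $\CT=\{\tau\in\CH^g\mid\max_j\dist(\tau_1,\tau_j)<r_0\}$. This is a connected, open, $\SL_2(\R)$-invariant set.

\begin{lmm}\label{local}
If $r_0$ is small enough, then for every $v\in V$ we have $\CT\subseteq\Omega(v)$, and \eqref{law} holds on $\CT$.
\end{lmm}

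\pr Expand $E(\tau-\tau_1)$ as a power series. The trace of each resulting product of zero modes is at most $\dim W^\ell_n$ times the bound of Proposition \ref{zero}. With \eqref{shift} this gives
\begin{align*}
|f_{\ell,n}(v;\tau)|\le{}& C_v(n+1)^{p(v)}\dim W^\ell_n\\
&\times\exp\Big(-2\pi(n+h_\ell-c_V/24)\Im\tau_1+C(n+1)\max_j|\tau_j-\tau_1|\Big),
\end{align*}
where $C$ is independent of $v$. On $\CT$ we have $|\tau_j-\tau_1|\le(e^{r_0}-1)\Im\tau_1$. Since the ordinary characters converge on $\CH$, the first assertion follows.

Let $G_{2k}$ denote the Eisenstein series. With $t=cz+d$ they satisfy $G_2(\gamma z)=t^2G_2(z)-2\pi ict$, and $G_{2k}(\gamma z)=t^{2k}G_{2k}(z)$ for $k>1$. The recursion of \cite[Lemma 5]{KM} says that $F=F_\ell$ satisfies
\begin{equation}\label{pde}
2\pi i\frac{\partial}{\partial\tau_j}F(v;\tau)=F(L_j[-2]v;\tau)-\sum_{k\ge1}G_{2k}(\tau_j)F(L_j[2k-2]v;\tau).
\end{equation}
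This is a formal identity: after replacing $\tau$ by $\tau+\sigma$, it holds coefficientwise in $e^{2\pi i\sigma}$. Its proof uses only the commutator formula, cyclicity of the trace, and $L_j(m)E(\tau)=e^{2\pi im\tau_j}E(\tau)L_j(m)$. By the first assertion it holds analytically on $\CT$.

Regard \eqref{pde} as a system for a holomorphic family $F$ of linear functionals on $V$, and put $(F|\gamma)(v;\tau)=F(J^{-1}v;\gamma\tau)$, where $J=J_\gamma(\tau)$. With $t=c\tau_j+d$ we have $L_j[m]J^{-1}=t^{-m}J^{-1}L_j[m]$. If $F$ is a solution, it follows that
\begin{align*}
2\pi i\frac{\partial}{\partial\tau_j}(F|\gamma)(v)={}&(F|\gamma)(L_j[-2]v)-\frac{2\pi ic}{t}(F|\gamma)(L_j[0]v)\\
&-\sum_{k\ge1}t^{-2k}G_{2k}(\gamma\tau_j)(F|\gamma)(L_j[2k-2]v).
\end{align*}
The second term cancels the anomaly of $G_2$, so $F|\gamma$ is again a solution. Thus $F_\ell|\gamma-\sum_kA^\gamma_{\ell k}F_k$ is a solution. By \eqref{zhu} it vanishes, for all $v$, at any point of the diagonal. By \eqref{pde} and induction, all its derivatives vanish there too. Hence it is zero on $\CT$. \prend

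\pr[Proof of Theorem \ref{T1}] Write $\Omega=\Omega(v)$. By \eqref{shift} and maximality, $\Omega$ is stable under $\tau\mapsto\tau+\sigma$ for $\Im\sigma\ge0$. In particular it is stable under the group $B\subset\SL_2(\R)$ of upper triangular matrices. For $\tau\in\Omega$, the ray $\tau+is$, $s\ge0$, stays in $\Omega$ and eventually lies in $\CT$. So $\Omega$ is connected.

Fix a point of $\Omega$ and a compact neighbourhood $X\subset\Omega$ of it. Choose $s_0$ such that $X+is\subset\CT$ for $s\ge s_0$. There is an open neighbourhood $\CN$ of the identity in $\SL_2(\R)$ with
\begin{equation}\label{nbhd}
\CN\cdot(X+is)\subset\Omega\qquad\text{for all }s\ge0.
\end{equation}
Indeed, for $s\le s_0$ this follows from compactness, and for $s\ge s_0$ from the invariance of $\CT$.

The cusps are dense in ${\mathbb P}^1(\R)=\SL_2(\R)/B$, so $\SL_2(\Z)B$ is dense in $\SL_2(\R)$. Therefore the open sets $\gamma B\CN$, $\gamma\in\SL_2(\Z)$, cover $\SL_2(\R)$. Let $\alpha\in\SL_2(\R)$, and let $n_x$ denote translation by $x$. We can divide $[0,1]$ into finitely many closed intervals $I_\nu$ and find $\gamma_\nu\in\SL_2(\Z)$ such that $\gamma_\nu^{-1}n_x\alpha\in B\CN$ for $x\in I_\nu$. By \eqref{nbhd},
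\[
\tau^{\nu}(x,s):=\gamma_\nu^{-1}n_x\alpha(\tau+is)\in\Omega\qquad(\tau\in X,\ x\in I_\nu,\ s\ge0).
\]
For $s\ge s_0$ these points lie in $\CT$. So for $v'\in N(v)$, equation \eqref{fourier} and Lemma \ref{local} give
\begin{align*}
f_{\ell,n}\big(v';\alpha(\tau+is)\big)=\sum_{\nu,k}A^{\gamma_\nu}_{\ell k}\int_{I_\nu}&F_k\big(J_{\gamma_\nu}(\tau^\nu(x,s))v';\tau^\nu(x,s)\big)\\
&\times e^{-2\pi ix(n+h_\ell-c_V/24)}dx .
\end{align*}
Both sides are real analytic in $s\ge0$, so the identity persists at $s=0$. There the right side is bounded independently of $n$ and of $\tau\in X$.

We have shown that the $f_{\ell,n}(v';\cdot)$ are locally bounded, uniformly in $n$, on the open cone $\SL_2(\R)\Omega$. Apply this near $\tau-i\varepsilon$ for a small $\varepsilon>0$, and use \eqref{shift}. It follows that they decay geometrically in $n$, locally uniformly on that cone. By maximality $\SL_2(\R)\Omega=\Omega$.

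Both sides of \eqref{law} are now holomorphic on the connected set $\Omega$, and they agree on $\CT$. This proves (ii). For $g=2$, the orbits of $\SL_2(\R)$ on $\CH^2$ are the level sets of $\dist$. A connected invariant open set containing the diagonal therefore has the stated form. \prend

\section{The domain of absolute convergence}\label{Abs}

By Proposition \ref{zero}, the sets $\Lambda_n/(n+1)$ are uniformly bounded. Hence $K$ is compact, and $\Lambda_n/n$ lies in any given neighbourhood of $K$ for large $n$. Also $\sum_j\xi_j=1$ on $K$. The function $m$ is therefore continuous, concave and positively homogeneous, and
\begin{equation}\label{mshift}
m(\tau+\sigma)=m(\tau)+\Im\sigma .
\end{equation}
Equation \eqref{zhu}, for $v=\1$ and the inversion, gives Cardy's bound
\begin{equation}\label{cardy}
\sum_{\ell,n}\dim W^\ell_n\,e^{-2\pi ny}\le Ce^{2\pi\kappa/y}\qquad(0<y\le1).
\end{equation}
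In particular $\kappa>0$, since $V$ is infinite-dimensional.

The exponential series for the characters thus converge absolutely and locally uniformly where $m>0$. Where $m<0$, at least one of them has unbounded terms. By \eqref{mshift} we conclude that $\CD=\{m>0\}$. This is a convex $B$-invariant set containing the diagonal.

The operator $L(-1)$ is injective in positive weight. So $L(-1)^ne^j=L_j(-1)^ne^j$ is a nonzero eigenvector of $L_i(0)$ with eigenvalue $(n+2)\delta_{ij}$. Hence $K$ contains the standard basis of $\C^g$, which gives $\CD\subseteq\CH^g$ and then $\CD\subseteq\Omega(\1)$. Finally, separating a point from $K$ and using \eqref{mshift}, we obtain
\begin{equation}\label{dual}
K=\Big\{\xi\in\C^g\ \Big|\ \sum_j\xi_j=1,\ \Im(\tau\cdot\xi)\ge0\text{ for all }\tau\in\CD\Big\}.
\end{equation}

\begin{lmm}\label{cusp}
If $\tau\in\CH^g$ and $S\tau\in\CD$, then \eqref{sharp} holds for all $n$ and all $\lambda\in\Lambda_n$.
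\end{lmm}

\pr Let $0<y<m(S\tau)$. There are a compact neighbourhood $X$ of $S\tau$ and an $n_0$ such that $\Im(\tau'\cdot\lambda)\ge yn$ whenever $\tau'\in X$, $n\ge n_0$ and $\lambda\in\Lambda_n$. For large $t$, inequality \eqref{cardy} then gives
\[
|F_k(\1;\tau'/t)|\le Ce^{2\pi\kappa t/y}\qquad(\tau'\in X).
\]
By Theorem \ref{T1}, the points $t\tau+x$ with $x\in[0,1]$ lie in $\Omega(\1)$. We have $S(t\tau+x)=S(\tau+x/t)/t$, and $S(\tau+x/t)\in X$ for large $t$. So \eqref{law} and \eqref{fourier} give
\[
|f_{\ell,n}(\1;t\tau)|\le C'e^{2\pi\kappa t/y}.
\]
Now fix $\ell$ and $n$, and let $t\to\infty$ through the integers. The left side is the modulus of the $t$-th power sum of the finitely many numbers $e^{2\pi i\tau\cdot\lambda}$. The upper limit of its $t$-th root is the largest of their moduli. Hence $-\Im(\tau\cdot\lambda)\le\kappa/y$. It remains to let $y\to m(S\tau)$. \prend

\pr[Proof of Theorem \ref{T2}] Dividing the inequality of Lemma \ref{cusp} by $n$ shows that $m\ge0$ on the open set $S\CD$. By \eqref{mshift}, $m>0$ there. Thus $S\CD\subseteq\CD$. As $S$ and $B$ generate $\SL_2(\R)$, the domain $\CD$ is invariant. Part (ii) now follows from Lemma \ref{cusp}.

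We next show that $\CD\subseteq\Omega(v)$ for $v\in U$. The subVOAs $U^j$ commute with one another, and $e^j\in U^j$ \cite[Section 5]{FZ}. So $U$ is stable under the $L_j[0]$, and it is spanned by vectors $v$ with $\CY(v,x)=\prod_j\CY(v^j,x)$ and $v^j\in U^j$. We have $[L_i(0),v^j(m)]=-m\delta_{ij}v^j(m)$. Among the terms $\prod_jv^j(m_j)$ of $o(v)$, only $O=\prod_jo(v^j)$ therefore maps a joint generalized eigenspace $W^\ell_\lambda$ to itself, and $O$ commutes with $E(\tau)$. It follows that
\[
\Tr_{W^\ell_n}\,o(v)E(\tau)=\sum_\lambda e^{2\pi i\tau\cdot\lambda}\,\Tr_{W^\ell_\lambda}O .
\]
By Proposition \ref{zero}, $|\Tr_{W^\ell_\lambda}O|\le C(n+1)^p\dim W^\ell_\lambda$, with $C$ and $p$ depending only on $v$. Hence the series converges absolutely and locally uniformly on $\CD$. This completes (i).

Let $g=2$. As in Theorem \ref{T1}, invariance and connectedness give $\CD=\{\dist(\tau_1,\tau_2)<R\}$. By $B$-invariance it suffices to take $\tau_2=i$ in \eqref{dual}. If $R<\infty$, then $\tau_1$ ranges over the disc $|\tau_1-i\cosh R|<\sinh R$. So $(\xi,1-\xi)\in K$ if and only if $1+\Im(\xi(\tau_1-i))\ge0$ on this disc, that is,
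\[
|\xi|\sinh R\le1+(\cosh R-1)\Re\xi .
\]
This is the filled ellipse with foci $0$ and $1$ and major axis $\coth(R/2)$. If $R=\infty$, then \eqref{dual} gives the segment $[0,1]$. This proves (iii). \prend

\pr[Proof of Theorem \ref{T3}] Assume (a). By \eqref{mshift}, $m(\tau)=\min_j\Im\tau_j$. In \eqref{sharp} take $\tau_j=x+i$, set the other coordinates equal to $i\varepsilon$, and let $\varepsilon\to0$. We get
\[
x\Im\lambda_j+\Re\lambda_j\ge-\kappa(1+x^2)\qquad(x\in\R),
\]
which is (d). Since $\lambda_j=O(n)$, condition (d) implies (b) and (c).

Assume (b) or (c). Apply Theorem \ref{T2}(iii) to the decomposition $\omega=e^j+(\omega-e^j)$. It shows that the $j$-th coordinate projection of $K$ is a filled ellipse with foci $0$ and $1$. Unless this ellipse is the segment $[0,1]$, it contains both non-real and negative numbers. So it is the segment, for every $j$. Then $K$ is the standard simplex, and (a) follows. The last statement follows from (d) and Theorem \ref{T2}(i). \prend

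\section{Jordan algebra of type $B_g$}\label{Jor}

We use a theorem of G\aa rding \cite[Theorem 2]{Ga}. A homogeneous polynomial $p$ on a real vector space is called hyperbolic in the direction $u$ if $p(u)\ne0$ and, for every real $x$, all roots of $t\mapsto p(x+tu)$ are real. In that case $p$ is also hyperbolic in every direction $u'$ for which all roots of $t\mapsto p(u'+tu)$ are negative.

\pr[Proof of Theorem \ref{T4}] A real symmetric matrix $Y$ can be written as $\sum_jy_jP_j$, with orthogonal real projections $P_j$ of rank one. For the conformal vectors $e^j=\mu(P_j)$ we have $\Theta(Y)=\sum_jy_j(L_j(0)-c_j/24)$. Put $y=\min_jy_j$. By Theorem \ref{T3}, the eigenvalues of $\Theta(Y)$ on $W^\ell_n$ are real and at least
\[
\theta=y(n+h_\ell-c_V/24)-\kappa({\rm tr}\,Y-gy).
\]
In particular, the polynomial $p(X,t)=\det_{W^\ell_n}(\Theta(X)+t)$ on ${\mathfrak S}_g(\R)\oplus\R$ is hyperbolic in the direction $(0,1)$.

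If $\Im\zeta<\theta$, then G\aa rding's theorem shows that $p$ is hyperbolic in the direction $(Y,-\Im\zeta)$. Hence $p(X+iY,-\zeta)\ne0$ for every real $X$. So all eigenvalues of $\Theta(X+iY)$ on $W^\ell_n$ have imaginary part at least $\theta$. For positive definite $Y$ we have $y>0$, and convergence follows from \eqref{cardy}.

For $A=iY$, the transformation formula is \eqref{law} for the vectors $e^j=\mu(P_j)$ and $v=\1$, which holds on all of $\CH^g$ by Theorem \ref{T3}. Two holomorphic functions on $\CH_g$ that agree at all points $iY$ are equal. \prend

\section{Applications}\label{App}

We finally show that every radius occurs, and that the hypothesis of \cite[Theorem 1]{KM} can fail. Let $a_1,a_2$ be an orthonormal basis of $\R^2$, and let $L=\sqrt2\,(\Z a_1+\Z a_2)$. The lattice VOA $V_L$ is regular, and its simple modules correspond to the cosets of $L$ in the dual lattice $L^*$ \cite{D,LL}. For $\theta\ge0$ the vectors
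\[
b_1=a_1\cosh\theta+ia_2\sinh\theta,\qquad b_2=-ia_1\sinh\theta+a_2\cosh\theta
\]
are orthonormal for the complex bilinear form. Hence $e^j=\frac12b_j(-1)^2\1$, $j=1,2$, are mutually orthogonal conformal vectors with sum $\omega$.

\begin{prn}\label{lattice}
For this decomposition,
\[
\Omega(\1)=\CD=\{\dist(\tau_1,\tau_2)<R\},\qquad\text{where }e^{-R}=\tanh^2\theta .
\]
If $\theta>0$, the series \eqref{F} for the character of $V_L$ diverges at some points of $\CH^2$.
\end{prn}

\pr The joint eigenvalues are $\lambda_j=\frac12\langle b_j,\beta\rangle^2+m_j-\frac1{24}$, where $\beta\in L^*$ and the $m_j$ are non-negative integers. For real $\beta$,
\[
|\langle b_1,\beta\rangle|^2+|\langle b_2,\beta\rangle|^2=\langle\beta,\beta\rangle\cosh2\theta .
\]
So Theorem \ref{T2}(iii) gives $\coth(R/2)=\cosh2\theta$, that is, $e^{-R}=\tanh^2\theta$.

Suppose that \eqref{F}, for $V_L$ and $v=\1$, converges absolutely at $\tau=(iy_1,iy_2)$. Multiply by the absolutely convergent expansions of $\eta(\tau_1)$ and $\eta(\tau_2)$. We find that
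\[
\sum_{n\ge0}\Big|\sum_{\beta\in L,\ \langle\beta,\beta\rangle=2n}e^{-\pi(y_1\langle b_1,\beta\rangle^2+y_2\langle b_2,\beta\rangle^2)}\Big|<\infty .
\]
For $n=4^k$, the only vectors in the inner sum are $\pm2^k\sqrt2\,a_1$ and $\pm2^k\sqrt2\,a_2$. Their terms are positive, and the first two equal
\[
\exp\big(-2\pi4^k(y_1\cosh^2\theta-y_2\sinh^2\theta)\big).
\]
This forces $y_1/y_2>\tanh^2\theta=e^{-R}$. By Theorem \ref{T1}(i) it follows that $R(\1)\le R$, and hence $\Omega(\1)=\CD$. By \eqref{shift}, ordinary convergence on all of $\CH^2$ would imply absolute convergence there. This gives the last assertion. \prend

\begin{rmk}\rm
(i) Suppose that the simple modules are unitary and the $L_j(0)$ are Hermitian. Then $\Omega(v)=\CH^g$ for every $v\in V$. Indeed, the adjoint of $o(v)$ is again a zero mode, so Proposition \ref{zero} bounds $\|o(v)\|$ on $W^\ell_n$ by a polynomial in $n$. The operator $E(\tau)$ is normal, so its trace norm is $\sum_\lambda|e^{2\pi i\tau\cdot\lambda}|$, and $\CD=\CH^g$ by Theorem \ref{T3}.

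(ii) Theorem \ref{T1} applies to every $v$. The inclusion $\CD\subseteq\Omega(v)$, however, is proved here only for $v\in U$ and in the situation of (i). We do not know whether it holds for all $v$. Nor do we know whether cancellation within the spaces $W^\ell_n$ can ever make $\Omega(\1)$ strictly larger than $\CD$.
\end{rmk}

\end{document}
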